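\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A sharp Fuglede-Putnam inequality]{A sharp Fuglede-Putnam inequality for locally measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the Fuglede-Putnam theorem for locally measurable operators to a sharp pointwise inequality between the singular values of $a^*c-cb^*$ and those of $ac-cb$. We then determine all two-sided ideals of $B(H)$, and all bimodules of measurable operators over a factor with separable predual, modulo which the Fuglede-Putnam theorem holds. No norm on the ideal or bimodule is assumed.
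\end{abstract}

\maketitle

\section{Introduction}

Let $LS(\M)$ be the $*$-algebra of locally measurable operators affiliated with a von Neumann algebra $\M$. Ber, Chilin, Sukochev and Zanin \cite[Theorem 3]{BCSZ} showed that the theorem of Fuglede \cite{F} and Putnam \cite{P} survives in this algebra: if $a,b,c\in LS(\M)$ and $a,b$ are normal, then $ac=cb$ forces $a^*c=cb^*$. That result is the case $\J=\{0\}$ of the following problem.

\begin{prob}\label{problem}
Let $a,b,c\in LS(\M)$, with $a$ and $b$ normal. How large can $a^*c-cb^*$ be in terms of $ac-cb$? For which $\M$-bimodules $\J\subset LS(\M)$ does $ac-cb\in\J$ always imply $a^*c-cb^*\in\J$?
\end{prob}

For ideals of $B(H)$ the problem goes back to Weiss \cite{W1,W2}, who proved that the two operators have the same Hilbert-Schmidt norm. The Schatten classes with $1<p<\infty$ were treated in \cite{AD,Sh}. Symmetrically normed ideals were studied in \cite{KS,KPSS}, where ideals with the property in Problem \ref{problem} are called weakly Fuglede or Fuglede stable. The trace class fails this property, and the ideal of compact operators has it \cite{KS}. The strongest result known to us is due to Potapov, Sukochev, Tomskova and Zanin \cite{PSTZ}. They show that a symmetric Banach space $E$ over a semifinite factor admits the estimate $\|[a^*,c]\|_E\leq c_E\|[a,c]\|_E$, for normal $a\in E$ and bounded $c$, exactly when its Boyd indices are non-trivial. Their upper bound comes from the Calder\'on operator.

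These results have two limitations. First, $c$ is bounded, so they do not contain the theorem of \cite{BCSZ}. Second, they need a norm, and the Calder\'on operator cannot give the answer for general ideals: it is not even finite on all null sequences. We remove both limitations.

Fix a faithful normal trace $\tau$ on $\M$ which is semifinite on the semifinite summand of $\M$. Every von Neumann algebra has such a trace. Let $\mu(x)$ be the singular value function of $x$ (see Section \ref{prelims}). For a decreasing function $s\geq0$ on $(0,\infty)$ and $R\in[0,\infty]$, set
$$(S_Rs)(t)=\frac1t\int_0^ts(u)\,du+\int_t^\infty\min\Big\{s(u),\frac{Rt}{u}\Big\}\frac{du}{u},\quad t>0.$$
Thus $S_\infty$ is the Calder\'on operator, and $S_R$ is a non-linear truncation of it. Our main result reads as follows.

\begin{thm}\label{main}
There is an absolute constant $K$ with the following property. Let $\M$ be any von Neumann algebra, let $a,b,c\in LS(\M)$ with $a,b$ normal, and let $f:\mathbb C\to\mathbb C$ be $1$-Lipschitz. Then, for all $t>0$,
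\begin{equation}\label{maineq}
\mu\big(t,f(a)c-cf(b)\big)\leq K\,\big(S_R\,\mu(ac-cb)\big)(t)
\end{equation}
with $R=\infty$. If $a,b,c$ are $\tau$-measurable, then \eqref{maineq} holds with
$$R=\max\big\{\mu(\tfrac t{80},a),\mu(\tfrac t{80},b)\big\}\cdot\mu(\tfrac t{80},c).$$
In particular, for bounded operators it holds with $R=\max\{\|a\|,\|b\|\}\|c\|$.
\end{thm}

Taking $f(z)=\bar z$ and $ac=cb$, we recover the theorem of \cite{BCSZ}, which is not used in the proof. The same method extends the identity of Weiss.

\begin{cor}\label{weiss}
If $a,b,c\in LS(\M)$ and $a,b$ are normal, then
$$\tau(|a^*c-cb^*|^2)=\tau(|ac-cb|^2).$$
\end{cor}

Up to absolute constants and a fixed dilation, the bound \eqref{maineq} is attained for every prescribed sequence of singular values, at all points at once. We write $(\sigma_ns)(t)=s(t/n)$.

\begin{thm}\label{sharp}
There is an absolute constant $\kappa>0$ with the following property. Let $1\geq s_1\geq s_2\geq\dots\geq0$, and let $s=s_k$ on $[k-1,k)$. There exist contractions $a,c\in B(\ell_2)$, with $a$ normal, such that
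$$\mu([a,c])\leq\sigma_5s\quad\text{and}\quad\mu(t,[a^*,c])\geq\kappa\,(S_1s)(t),\quad t\geq1.$$
\end{thm}

For a bimodule $\J$ over a semifinite factor, let $\mu(\J)$ be the set of decreasing functions $s\geq0$ such that $s\leq n\sigma_n\mu(x)$ for some $x\in\J$ and $n\in\mathbb N$. The next theorem settles the second part of Problem \ref{problem} for all factors with separable predual, since those of types I$_n$ and III have no non-trivial bimodules in $LS(\M)$.

\begin{thm}\label{classification}
Let $\M$ be a factor of type {\rm I}$_\infty$, {\rm II}$_1$ or {\rm II}$_\infty$ with separable predual. For an $\M$-bimodule $\{0\}\neq\J\subset LS(\M)$, the following are equivalent.
\begin{enumerate}[{\rm (a)}]
\item If $a,c\in LS(\M)$, $a$ is normal and $[a,c]\in\J$, then $[a^*,c]\in\J$.
\item If $a,b,c\in LS(\M)$, $a,b$ are normal and $ac-cb\in\J$, then $f(a)c-cf(b)\in\J$ for every Lipschitz function $f$.
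\item Both of the following hold.
\begin{enumerate}[{\rm (c1)}]
\item If $\M$ is infinite, then $S_1s\in\mu(\J)$ for every bounded $s\in\mu(\J)$.
\item If $\M$ is of type {\rm II}, then either $\J$ contains all operators whose support has finite trace, or every $s\in\mu(\J)$ vanishing on $[1,\infty)$ is integrable and satisfies $\chi_{(0,1)}S_\infty s\in\mu(\J)$.
\end{enumerate}
\end{enumerate}
\end{thm}

We call $\J$ a \emph{Fuglede bimodule} (or ideal) if (a) holds.

\begin{cor}\label{ideals}
A two-sided ideal $\J$ of $B(\ell_2)$ is Fuglede if and only if, for every element of $\J$ with singular values $s_1\geq s_2\geq\dots$, the diagonal operator with entries
$$\frac1n\sum_{k\leq n}s_k+\sum_{k>n}\frac1k\min\Big\{s_k,\frac nk\Big\},\quad n\geq1,$$
belongs to $\J$.
\end{cor}

For bounded $c$ and $R=\infty$, estimates of the type \eqref{maineq} are known; see \cite{STZ} for self-adjoint $a$ and \cite{PSTZ} for $f(z)=\bar z$. Logarithmic estimates in the operator norm are in \cite{AP}. To our knowledge, the passage to arbitrary $c\in LS(\M)$, the truncation in \eqref{maineq}, its sharpness, and Theorem \ref{classification} are new.

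The one deep result we use is the weak type inequality of Caspers, Sukochev and Zanin \cite{CSZ}. Cutting the spectrum into small squares is already the idea of \cite{F}, and a decomposition into pairs of dyadic cubes was used by Nazarov and Peller \cite{NP}. The point here is that the part of the commutator near the diagonal is a sum of a \emph{fixed} number of terms. It can therefore be estimated in the measure topology, which is not locally convex.

\section{Preliminaries}\label{prelims}

We write $e_B(a)$ for the spectral projection of a normal operator $a$ associated with a Borel set $B$. A closed densely defined operator $x$ affiliated with $\M$ is \emph{measurable} if $e_{(n,\infty)}(|x|)$ is a finite projection for some $n$. It is \emph{$\tau$-measurable} if such a projection has finite trace. It is \emph{locally measurable} if $xz_k$ is measurable for some central projections $z_k\uparrow\one$. The $\tau$-measurable operators form a $*$-subalgebra $S(\M,\tau)$ of $LS(\M)$, and the two algebras coincide for factors. See \cite[Section 2]{BCSZ} for details and references.

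For $x\in LS(\M)$ and $t>0$, put
$$\mu(t,x)=\inf\{\lambda\geq0:\ \tau(e_{(\lambda,\infty)}(|x|))\leq t\}\in[0,\infty].$$
This function is finite for $\tau$-measurable $x$, and $x_n\to0$ in measure if and only if $\mu(x_n)\to0$ pointwise. We write $L_p=L_p(\M,\tau)$ and $(Cs)(t)=\frac1t\int_0^ts$. We use the following standard facts \cite{FK}, where $x,y\in S(\M,\tau)$ and $v,w\in\M$:
\begin{gather}
\mu(t+u,x+y)\leq\mu(t,x)+\mu(u,y),\qquad\mu(vxw)\leq\|v\|\|w\|\mu(x),\label{mu}\\
\int_0^t\mu(u,x)\,du=\inf\{\|x_1\|_1+t\|x_2\|:\ x=x_1+x_2\}.\label{Kfun}
\end{gather}
Also, $|\tau(xy)|\leq\int_0^\infty\mu(x)\mu(y)$ for $x,y\in L_2$.

If $\M$ is of type III, then $\mu(t,x)=\|x\|$, $S(\M,\tau)=\M$ and $L_1=L_2=\{0\}$, so these facts are trivial. In general, $\mu(x)$ is the maximum of the singular value functions of the semifinite and type III components of $x$. Hence we may, and do, assume that either $\tau$ is semifinite or $\M$ is of type III.

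The formula
$$(S_Rs)(t)=\int_0^1s(tv)\,dv+\int_1^\infty\min\{s(tv),R/v\}\frac{dv}v$$
shows that $S_Rs$ is decreasing in $t$ and increasing in $s$ and $R$, and that $S_R$ commutes with dilations. It also gives $S_Rs\leq\max\{R,1\}S_1s$. Since $\int_{t/n}^ts(u)\frac{du}u\leq\frac nt\int_{t/n}^ts$, we have
\begin{equation}\label{dil}
(S_Rs)(t/n)\leq n\,(S_Rs)(t),\quad n\geq1.
\end{equation}

The usual matrix trick reduces a pair $a,b$ to a single normal operator. In $\M\otimes M_2$, with the trace $\tau\otimes{\rm Tr}$, we have
\begin{equation}\label{trick}
[f(a\oplus b),c\otimes e_{12}]=(f(a)c-cf(b))\otimes e_{12},
\end{equation}
and $\mu(2t,a\oplus b)\leq\max\{\mu(t,a),\mu(t,b)\}$.

If $a\in\M$ is normal, then left and right multiplication by $a$ are commuting normal operators on $L_2$. Their joint functional calculus assigns to each bounded Borel function $\varphi(\lambda,\nu)$ an operator $T_\varphi$ on $L_2$, the double operator integral with symbol $\varphi$. Let $f^{[1]}(\lambda,\nu)=\frac{f(\lambda)-f(\nu)}{\lambda-\nu}$ for $\lambda\neq\nu$, and $f^{[1]}(\lambda,\lambda)=0$. From now on, $K$ denotes an absolute constant which may change from line to line.

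\begin{thm}[{\cite[Theorem 1.2]{CSZ}}]\label{csz}
Let $f:\mathbb C\to\mathbb C$ be $1$-Lipschitz, and let $\varphi$ be $f^{[1]}$ or its complex conjugate. Then $\mu(t,T_\varphi w)\leq K\|w\|_1/t$ for all $w\in L_1\cap L_2$ and $t>0$.
\end{thm}

In \cite{CSZ} this is stated for the symbols $(g(\lambda)-g(\nu))(\lambda_k-\nu_k)/|\lambda-\nu|^2$, where $g$ is a real Lipschitz function on $\mathbb R^2$ and $k=1,2$. Our $\varphi$ is a combination of four of these with unimodular coefficients. The separability assumption of \cite{CSZ} is harmless. Indeed, by approximation we may take $w\in L_1\cap\M$, and then work in the weakly closed ideal generated by $w$ in the von Neumann algebra generated by $a$ and $w$.

Finally, let $\M$ be a semifinite factor with separable predual and let $\J\subset S(\M,\tau)$ be a bimodule. The Calkin correspondence (see \cite{Ca} for type I and \cite{GI,DK} for type II) states that $y\in S(\M,\tau)$ belongs to $\J$ if and only if $\mu(y)\in\mu(\J)$. The set $\mu(\J)$ is closed under sums, positive multiples and dilations, and does not depend on the normalization of $\tau$. If $\J\neq\{0\}$, it contains $\chi_{(0,n)}$ for every $n$.

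\section{The Fuglede-Putnam inequality in $S(\M,\tau)$}

We first prove the inequality for a single $\tau$-measurable normal operator.

\begin{thm}\label{taucase}
Let $a,c\in S(\M,\tau)$ with $a$ normal, let $f$ be $1$-Lipschitz and let $t>0$. Then, with $R=\mu(t,a)\mu(t,c)$,
$$\mu(40t,[f(a),c])\leq K\,\big(S_R\,\mu([a,c])\big)(t).$$
\end{thm}

In the four lemmas below, $a\in\M$ is normal, and $\delta>0$ and $N\geq2$ satisfy $\|a\|\leq N\delta$. We abbreviate $e_Q=e_Q(a)$.

For $k\geq0$, let $\mathcal D_k$ be the grid of squares $\ell\,([m,m+1)\times[n,n+1))$, $m,n\in\mathbb Z$, of side $\ell=2^k\delta$. Two squares of one grid are \emph{neighbours} if their closures meet. Let $\mathcal W_k$ be the set of pairs $(Q,Q')$ of squares in $\mathcal D_k$ which are not neighbours, although their parents in $\mathcal D_{k+1}$ are. The sets $Q\times Q'$ with $(Q,Q')\in\bigcup_k\mathcal W_k$ partition the set $F$ of all pairs $(\lambda,\nu)$ lying in non-neighbouring squares of $\mathcal D_0$.

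We discard the pairs with $e_Q=0$ or $e_{Q'}=0$. If $\ell>\|a\|$, the spectrum of $a$ lies in the four mutually neighbouring squares at the origin. So finitely many pairs remain, and they belong to at most $1+\log_2N$ levels $k$.

Let $(Q,Q')\in\mathcal W_k$ and let $z$ be the centre of $Q'$. Then $\frac32\ell\leq|\lambda-z|\leq5\ell$ on $Q$ and $|\nu-z|\leq\frac34\ell$ on $Q'$. The operators $A=(a-z)^{-1}e_Q$ and $B=(a-z)e_{Q'}$, defined by functional calculus, therefore satisfy
\begin{equation}\label{AB}
\|A\|\leq\frac2{3\ell},\qquad\|B\|\leq\frac{3\ell}4.
\end{equation}
For $w\in L_1+\M$, define
$$G_{Q,Q'}(w)=\sum_{j\geq0}A^{j+1}(e_Qwe_{Q'})B^j,\qquad G=\sum_k\sum_{\mathcal W_k}G_{Q,Q'},$$
and $T(w)=[f(a),G(w)]$. The series converges in the Banach space $L_1+\M$.

\begin{lem}\label{bounds}
On each of the spaces $L_1$ and $\M$ we have $\|G\|\leq K/\delta$ and $\|T\|\leq K\log N$. On $L_2$, the operators $G$ and $T$ have the symbols $\chi_F/(\lambda-\nu)$ and $\chi_Ff^{[1]}$. Moreover, $T$ and its adjoint $T^*$ on $L_2$ satisfy the estimate of Theorem \ref{csz}.
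\end{lem}

\begin{proof}
Split $\mathcal W_k$ into at most $40$ families according to the translation taking $Q$ to $Q'$. In one family the first entries are distinct, and so are the second entries. Hence $\Pi(w)=\sum e_Qwe_{Q'}$, summed over the family, is a contraction on $L_1$ and on $\M$. Indeed, it is the average of $(\sum\epsilon_Qe_Q)w(\sum\epsilon_Qe_{Q'})$ over all signs $\epsilon_Q$.

The sums $\mathbf A$ and $\mathbf B$ of the operators $A$ and $B$ over the family again satisfy \eqref{AB}. The contribution of the family to $G(w)$ is $g=\sum_j\mathbf A^{j+1}\Pi(w)\mathbf B^j$, whose norm is at most $\frac4{3\ell}\|w\|$. Its contribution to $T(w)$ is $Ug-gV$, where
$$U=\sum(f(a)-f(z))e_Q,\qquad V=\sum(f(a)-f(z))e_{Q'}.$$
Since $\|U\|\leq5\ell$ and $\|V\|\leq\ell$, this has norm at most $8\|w\|$. Summing over families and levels gives the first assertion.

The second assertion holds because $\sum_j(\nu-z)^j(\lambda-z)^{-j-1}=(\lambda-\nu)^{-1}$ uniformly on $Q\times Q'$. Finally, $1-\chi_F$ is the symbol of a sum of nine contractions of the form $\Pi$, one for each translation between neighbours in $\mathcal D_0$. So $T_{\chi_F}$ has norm at most $10$ on $L_1$, and the last assertion follows from Theorem \ref{csz}.
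\end{proof}

The next lemma is a truncated form of the extrapolation theorem of \cite{STZ}.

\begin{lem}\label{far}
If $w\in L_1+\M$ and $s=\mu(w)$, then
$$\mu(2t,Tw)\leq K\Big((Cs)(t)+\int_t^{Nt}s(u)\frac{du}u\Big),\quad t>0.$$
\end{lem}

\begin{proof}
Let $w=v|w|$ be the polar decomposition. Put
$$w_1=v(|w|-s(t))_+,\quad w_3=v\min\{|w|,s(Nt)\},\quad w_2=w-w_1-w_3.$$
Then $\|w_1\|_1\leq t(Cs)(t)$, $\|w_3\|\leq s(Nt)$ and $\mu(w_2)\leq\min\{s,s(t)\}\chi_{(0,Nt)}$.

Since $T$ is bounded on $L_1$, its weak type estimate extends to all of $L_1$. Thus $\mu(t,Tw_1)\leq K(Cs)(t)$. Also,
$$\|Tw_3\|\leq Ks(Nt)\log N\leq K\int_t^{Nt}s(u)\frac{du}u.$$

Suppose that $0<\lambda<\mu(t,Tw_2)$. As $Tw_2\in L_2$, the projection $e=e_{(\lambda,\infty)}(|Tw_2|)$ satisfies $t<\tau(e)<\infty$. Let $v'$ be the phase of $Tw_2$ and let $h=\frac t{\tau(e)}v'e$. Then $\|h\|_1=t$ and $\|h\|_2\leq t^{1/2}$. Since $T$ is a contraction on $L_2$, Lemma \ref{bounds} gives
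$$\mu(u,T^*h)\leq\min\{(t/u)^{1/2},Kt/u\}.$$
Consequently,
$$t\lambda\leq\tau(h^*Tw_2)\leq\int_0^\infty\mu(u,w_2)\mu(u,T^*h)\,du\leq2ts(t)+Kt\int_t^{Nt}s(u)\frac{du}u.$$
This bounds $\mu(t,Tw_2)$. The claim follows from \eqref{mu} and $s\leq Cs$.
\end{proof}

We now show that away from the diagonal the commutator determines $c$, even though $c$ need not be integrable.

\begin{lem}\label{recover}
Let $c\in S(\M,\tau)$, and suppose that $x=[a,c]\in L_1+\M$. Then $d=c-G(x)$ satisfies $e_Qde_{Q'}=0$ for all non-neighbouring $Q,Q'\in\mathcal D_0$.
\end{lem}

\begin{proof}
Take $(Q,Q')\in\mathcal W_k$ and put $c_0=e_Qce_{Q'}$ and $x_0=e_Qxe_{Q'}$. Multiplying the equality $(a-z)c_0-c_0(a-z)=x_0$ by $A$ on the left, we get $c_0=Ax_0+Ac_0B$. Hence
$$c_0=\sum_{j<n}A^{j+1}x_0B^j+A^nc_0B^n.$$
By \eqref{mu} and \eqref{AB}, $\mu(A^nc_0B^n)\leq2^{-n}\mu(c)$, so the last term tends to zero in measure. The sum tends to $G_{Q,Q'}(x)$ in $L_1+\M$, and hence in measure. Thus $c_0=G_{Q,Q'}(x)$. Since the sets $Q\times Q'$ partition $F$, the operator $G(x)$ is the sum of $e_Qce_{Q'}$ over all non-neighbouring pairs in $\mathcal D_0$.
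\end{proof}

\begin{lem}\label{near}
Let $d\in S(\M,\tau)$ satisfy $e_Qde_{Q'}=0$ for all non-neighbouring $Q,Q'\in\mathcal D_0$. Then
$$\mu(18t,[f(a),d])\leq54\,\delta\,\mu(t,d),\quad t>0.$$
\end{lem}

\begin{proof}
Divide $\mathcal D_0$ into nine classes according to the residues of $m$ and $n$ modulo $3$. Let $3Q$ be the union of the nine neighbours of $Q$. As $Q$ runs over one class $\alpha$, the squares $3Q$ tile the plane. Define $g_\alpha$ on $3Q$ to be the value of $f$ at the centre of $Q$. Then $|f-g_\alpha|\leq3\delta$ everywhere.

Put $d_\alpha=(\sum_{Q\in\alpha}e_Q)d$. By assumption $d_\alpha=\sum_{Q\in\alpha}e_Qde_{3Q}$, so $d_\alpha$ commutes with $g_\alpha(a)$. Therefore
$$[f(a),d]=\sum_\alpha[(f-g_\alpha)(a),d_\alpha].$$
The right-hand side consists of $18$ products, each with singular value function at most $3\delta\mu(d)$. Now apply \eqref{mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{taucase}]
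Put $x=[a,c]$, $y=[f(a),c]$ and $s=\mu(x)$. We may assume that $(Cs)(t)<\infty$, so that $x\in L_1+\M$.

{\bf Step 1:} Suppose that $\|a\|\leq r$ with $r>0$, and put $R=r\mu(t,c)$. Take $N\geq2$ and $\delta=r/N$. With $d$ as in Lemma \ref{recover},
\begin{equation}\label{split}
y=T(x)+[f(a),d].
\end{equation}
By Lemma \ref{bounds} and \eqref{Kfun}, $\mu(t,Gx)\leq K\delta^{-1}(Cs)(t)$. Hence
$$\delta\mu(2t,d)\leq R/N+K(Cs)(t).$$
Lemmas \ref{far} and \ref{near} now give
\begin{equation}\label{withN}
\mu(38t,y)\leq K\Big((Cs)(t)+\int_t^{Nt}s(u)\frac{du}u+\frac RN\Big).
\end{equation}

{\bf Step 2:} We choose $N$. The integral over $(t,2t)$ in \eqref{withN} is at most $s(t)$. If $s(tv)\leq R/v$ for all $v\geq2$, we let $N\to\infty$. Otherwise we take
$$N=\inf\{v\geq2:\ s(tv)>R/v\}.$$
Then $R/N\leq s(t)$, and $s(u)\leq Rt/u$ for $2t<u<Nt$. In both cases, $\mu(38t,y)\leq K(S_Rs)(t)$.

{\bf Step 3:} For general $a$, put $r=\mu(t,a)$ and $p=e_{[0,r]}(|a|)$. Then $\tau(\one-p)\leq t$, $\|ap\|\leq r$, and
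$$[ap,pcp]=pxp,\qquad[f(ap),pcp]=pyp.$$
The previous steps give $\mu(38t,pyp)\leq K(S_Rs)(t)$; if $r=0$, then simply $pyp=0$. Since $y-pyp=(\one-p)y+py(\one-p)$, we have $\mu(2t,y-pyp)=0$, and the theorem follows.
\end{proof}

\begin{rem}
Let $|f(\lambda)-f(\nu)|\leq\omega(|\lambda-\nu|)$ for a modulus of continuity $\omega$, and put $\omega_*(\delta)=\delta\int_\delta^\infty\omega(u)u^{-2}du$. For bounded $a,b,c$ with $a,b$ normal and $ac\neq cb$, the same argument gives
$$\|f(a)c-cf(b)\|\leq K\|c\|\,\omega_*\big(\|ac-cb\|/\|c\|\big).$$
Indeed, by \eqref{trick} let $a=b$, and take $\delta=\|x\|/\|c\|$, so that $\|d\|\leq K\|c\|$. In \eqref{split}, the level $\ell$ now contributes at most $K\|x\|\omega(\ell)/\ell$ to $\|T(x)\|$, while $\|[f(a),d]\|\leq54\,\omega(\delta)\|d\|$. It remains to sum over $\ell=2^k\delta$. Aleksandrov and Peller proved this estimate with $(\omega_*)_*$ in place of $\omega_*$, and asked whether $\omega_*$ suffices \cite[Section 1]{AP}. We do not know whether the answer has been recorded since.
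\end{rem}

\section{The Fuglede-Putnam inequality in the $*$-algebra $LS(\M)$}

As in \cite{BCSZ}, we pass to $LS(\M)$ by cutting with central projections. Here, however, the trace has to stay fixed.

\begin{lem}\label{central}
For $a,c\in LS(\M)$ there is a net of central projections $z_i\uparrow\one$ such that $az_i,cz_i\in S(\M,\tau)$.
\end{lem}

\begin{proof}
The central projections $z$ with $az,cz\in S(\M,\tau)$ form an upward directed set. It suffices to find a non-zero one below a given central projection $z_0\neq0$. After shrinking $z_0$, we may assume that
$$q=e_{(n,\infty)}(|az_0|)\vee e_{(n,\infty)}(|cz_0|)$$
is finite for some $n$. If $q=0$, take $z=z_0$. Otherwise $\tau$ is semifinite. A semifinite normal trace on a finite von Neumann algebra is semifinite on its centre \cite[Part I, Chapter 6]{Di}. Applying this to $q\M q$, we find a central projection $z\leq z_0$ with $0<\tau(qz)<\infty$, as required.
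\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $x=ac-cb$ and $y=f(a)c-cf(b)$. Let first $a,b,c$ be $\tau$-measurable. We apply Theorem \ref{taucase} to $a\oplus b$ and $c\otimes e_{12}$ at the point $t/40$. By \eqref{trick} and \eqref{dil},
$$\mu(t,y)\leq K(S_R\mu(x))(t/40)\leq40K(S_R\mu(x))(t),$$
with $R$ as in the statement.

In general, by \eqref{trick} we may assume that $a=b$. For $z_i$ as in Lemma \ref{central}, we have $[az_i,cz_i]=xz_i$ and $[f(az_i),cz_i]=yz_i$. Hence $\mu(yz_i)\leq KS_\infty\mu(x)$. By normality of $\tau$, $\mu(y)=\sup_i\mu(yz_i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weiss}]
Let $f(z)=\bar z$, and keep the notation $x,y$. By symmetry, it suffices to show that $\|y\|_2\leq\|x\|_2$ when $x\in L_2$. In the type III case $x=0$, and Theorem \ref{main} applies.

Let $\tau$ be semifinite. By \eqref{trick} and Lemma \ref{central}, we may assume that $a=b$ and $a,c\in S(\M,\tau)$. For $p_n=e_{[0,n]}(|a|)$ we have $p_nyp_n\to y$ in measure. By Fatou's lemma \cite{FK}, we may therefore assume that $a\in\M$.

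Now let $\delta\to0$ in \eqref{split}. The symbol of $\delta G$ is bounded by $1$ and tends to zero pointwise, so $\delta G(x)\to0$ in $L_2$. Thus $\delta d\to0$ in measure, and Lemma \ref{near} shows that $T(x)\to y$ in measure. Since $\|T(x)\|_2\leq\|x\|_2$, Fatou's lemma finishes the proof.
\end{proof}

\section{Sharpness of the inequality}

The two terms of $S_R$ require different examples. The first is the Cauchy transform, a familiar source of counterexamples in this subject (cf.\ \cite{Sh,ShT}). We write $s_n(y)$, $n\geq1$, for the singular values of a compact operator $y$.

\begin{lem}\label{cauchy}
There are $a,c\in B(\ell_2)$ and $\kappa_0>0$ such that $a$ is normal, $\|a\|\leq1$, $\|c\|\leq4$, $[a,c]$ is a rank one projection, and $s_n([a^*,c])\geq\kappa_0/n$ for all $n$.
\end{lem}

\begin{proof}
Let $\Omega=(-\frac12,\frac12)^2\subset\mathbb C$. On $L_2(\Omega)$, let $a$ be multiplication by $z$, and let $c$ have the kernel $(z-w)^{-1}$. The Schur test gives $\|c\|\leq2\sqrt\pi$. The operator $[a,c]$ has kernel $1$, and $y=[a^*,c]$ has kernel $\overline{(z-w)}/(z-w)$.

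In the sense of distributions, $\bar\partial^2(\bar z/z)=\bar\partial(1/z)=\pi\delta_0$. Hence $y(\bar\partial^2\psi)=\pi\psi$ for $\psi\in C_c^\infty(\Omega)$. Fix $0\neq\phi\in C_c^\infty(\Omega)$ and put $\gamma=\|\bar\partial^2\phi\|_2/\|\phi\|_2$. Cut $\Omega$ into $k^2$ equal squares, and place a rescaled copy of $\phi$ in each. On the span of these copies, $\|\bar\partial^2\psi\|_2=\gamma k^2\|\psi\|_2$. Thus $s_{k^2}(y)\geq\pi/(\gamma k^2)$, and we may take $\kappa_0=\pi/(4\gamma)$.
\end{proof}

The other examples are matrices for which the map $[a,c]\mapsto[a^*,c]$ imitates the Haar martingale transform with alternating signs. For the relation between that transform and the Calder\'on operator, see \cite{AHPSZ}.

Let $L\geq1$ and $0<\varepsilon\leq\frac14$. For a word $\xi\in\{0,1\}^L$, put $\lambda_\xi=\sum_{j=1}^L\xi_j(i\varepsilon)^j$. If $\xi$ and $\xi'$ first differ at the place $j$, then
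\begin{equation}\label{tree}
\Delta_{\xi\xi'}:=\lambda_\xi-\lambda_{\xi'}=\pm(i\varepsilon)^j(1+\zeta),\qquad|\zeta|\leq\frac\varepsilon{1-\varepsilon}.
\end{equation}
Let $h_j$ be the matrix whose $(\xi,\xi')$ entry is $2^{j-L}$ if $\xi,\xi'$ first differ at $j$, and $0$ otherwise. All its row and column sums are $1$. In tensor notation,
$$h_j=1^{\otimes(j-1)}\otimes X\otimes\Big(\frac{1+X}2\Big)^{\otimes(L-j)},\qquad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Diagonalizing $X$, we obtain an orthogonal decomposition $H_0\oplus\dots\oplus H_L$, with $\dim H_0=1$ and $\dim H_k=2^{k-1}$ for $k\geq1$, such that
\begin{equation}\label{haar}
h_j|_{H_k}=1\ \ (k<j),\qquad h_j|_{H_j}=-1,\qquad h_j|_{H_k}=0\ \ (k>j).
\end{equation}

\begin{lem}\label{blockA}
Let $\beta_1\geq\dots\geq\beta_L\geq0$. There are matrices $a,c$ of size $2^L$, with $a$ a normal contraction, such that
$$\|c\|\leq2\cdot4^L\beta_1,\qquad\|[a,c]\|\leq2\beta_1,\qquad\|[a^*,c]\|\geq\frac12\sum_{j=1}^L\beta_j,$$
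and, for $1\leq k\leq L$, at most $2^{k-1}$ singular values of $[a,c]$ exceed $2\beta_k$.
\end{lem}

\begin{proof}
Take $\varepsilon=\frac14$, $a={\rm diag}(\lambda_\xi)$ and $x=\sum_j(-1)^j\beta_jh_j$. Let $c$ have zero diagonal and off-diagonal entries $x_{\xi\xi'}/\Delta_{\xi\xi'}$. Then $[a,c]=x$. By \eqref{tree} and the Schur test,
$$\|c\|\leq\frac32\sum_j4^j\beta_j\leq2\cdot4^L\beta_1.$$
By \eqref{haar} and the bound for alternating sums, $|x|\leq\beta_1$ on $H_0$ and $|x|\leq2\beta_k$ on $H_k$ for $k\geq1$. This proves both claims about $[a,c]$.

The entries of $[a^*,c]$ are $x_{\xi\xi'}\overline{\Delta_{\xi\xi'}}/\Delta_{\xi\xi'}$. In the notation of \eqref{tree}, this number equals $\beta_j2^{j-L}\overline{(1+\zeta)}/(1+\zeta)$, and
$${\rm Re}\,\frac{\overline{1+\zeta}}{1+\zeta}\geq1-2|\zeta|^2\geq\frac12.$$
Testing on a constant unit vector gives the lower bound for $\|[a^*,c]\|$.
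\end{proof}

\begin{lem}\label{blockB}
For every $N\in\mathbb N$ there are matrices $a,c$ of size at most $16N$ such that $a$ is normal, $[a,c]$ is a rank one partial isometry, and $s_n([a^*,c])\geq\frac1{8n}$ for $n\leq N$.
\end{lem}

\begin{proof}
Let $L$ be the least integer with $2^{L-2}\geq N$, so that $2^L<8N$. For small $\eta>0$, put $a_0={\rm diag}(\lambda_\xi)$ and $b_0=a_0-\eta$, and let $c_0$ have the entries $2^{-L}/(\lambda_\xi-\lambda_{\xi'}+\eta)$. Then $a_0c_0-c_0b_0$ is a rank one projection. If we let first $\eta\to0$ and then $\varepsilon\to0$, then by \eqref{tree} the matrix $a_0^*c_0-c_0b_0^*$ tends to
$$y=2^{-L}\one+\sum_{j=1}^L(-1)^j2^{-j}h_j.$$
For $1\leq k<L$, the eigenvalue of $y$ on $H_k$ is
$$2^{-L}+(-1)^{k+1}2^{-k}+\sum_{j=k+1}^L(-1)^j2^{-j}.$$
The last two terms have the same sign, so its modulus is at least $2^{-k-1}$. Given $n\leq N$, take the least $k$ with $2^{k-1}\geq n$. Then $k<L$ and $s_n(y)\geq2^{-k-1}>\frac1{8n}$. These strict inequalities persist for suitable $\varepsilon,\eta>0$. It remains to apply \eqref{trick}.
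\end{proof}

We now add up the matrices of Lemma \ref{blockA}. The weights grow like $4^m$, while the sizes only double with each level. This is why all scales fit into one example.

\begin{lem}\label{sum}
Let $s\geq0$ be a finite decreasing function, and let $L_m\geq0$, $m\in\mathbb Z$, be integers. Equip $\mathcal N=\bigoplus_{L_m>0}M_{2^{L_m}}$ with the trace $\sum4^m{\rm Tr}$. There are a normal contraction $a\in\mathcal N$ and $c=\bigoplus c_m\in LS(\mathcal N)$ such that $\|c_m\|\leq2\cdot4^{L_m}s(4^m)$, $\mu([a,c])\leq2\sigma_4s$, and
$$\int_t^{4^{m+L_m+1}}s(u)\frac{du}u\leq3s(t)+3\mu(t,[a^*,c]),\qquad4^{m-1}\leq t<4^m.$$
\end{lem}

\begin{proof}
In the $m$-th summand, use Lemma \ref{blockA} with $L=L_m$ and $\beta_k=s(4^{m+k})$. Fix $j\in\mathbb Z$, and count the singular values of $[a_m,c_m]$ which exceed $2s(4^j)$. There are none if $m\geq j$. If $m<j$, there are at most $2^{j-m-1}$; for $j-m>L_m$ this is clear from the size of the matrix. Their total weight is at most
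$$\sum_{m<j}4^m2^{j-m-1}\leq4^j.$$
Thus $\mu(4^j,[a,c])\leq2s(4^j)$ for all $j$, which gives $\mu([a,c])\leq2\sigma_4s$.

If $4^{m-1}\leq t<4^m$, then $\mu(t,[a^*,c])\geq\frac12\sum_{k=1}^{L_m}s(4^{m+k})$. On the other hand, the integral in the statement is at most
$$s(t)\log16+\log4\sum_{k=1}^{L_m}s(4^{m+k}).\qedhere$$
\end{proof}

We also need a counting estimate. If $0<(Cs)(t)<\infty$ and $\lambda=\frac13(Cs)(t)$, then
\begin{equation}\label{count}
\int_0^t\#\{n\in\mathbb N:\ n\lambda<s(u)\}\,du\geq\int_0^t\Big(\frac{s(u)}\lambda-1\Big)du=2t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $s\neq0$.

{\bf Step 1:} Let $(a_0,c_0)$ be the pair from Lemma \ref{cauchy}. Put $a_1=\one\otimes a_0$ and $c_1={\rm diag}(s_k)\otimes c_0$. Then $\|c_1\|\leq4$ and $\mu([a_1,c_1])=s$. With $\lambda$ as in \eqref{count}, the operator $|[a_1^*,c_1]|$ has at least $2t$ eigenvalues exceeding $\kappa_0\lambda$. Hence
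$$\mu([a_1^*,c_1])\geq\frac{\kappa_0}3\,Cs.$$

{\bf Step 2:} If $m\geq1$ and $s(4^m)>0$, let $L_m$ be the least integer with $4^{-L_m}<s(4^m)$. For all other $m$, let $L_m=0$. Lemma \ref{sum} gives a pair $(a_2,c_2)$ with $\|c_2\|\leq8$. We regard it as a pair in $B(\ell_2)$ by repeating the $m$-th summand $4^m$ times.

Let $t\geq1$ and $4^{m-1}\leq t<4^m$. Then
$$\int_{4^{m+L_m+1}}^\infty\min\Big\{s(u),\frac tu\Big\}\frac{du}u\leq s(t).$$
Indeed, the integral is zero if $s(4^m)=0$, and is at most $4^{-L_m}<s(4^m)$ otherwise. By Lemma \ref{sum},
$$(S_1s)(t)\leq5(Cs)(t)+3\mu(t,[a_2^*,c_2]).$$

{\bf Step 3:} Take $a=a_1\oplus a_2$ and $c=\frac18(c_1\oplus c_2)$. Then $\mu(5t,[a,c])\leq s(t)$ for $t>0$. Steps 1 and 2 give $(S_1s)(t)\leq K\mu(t,[a^*,c])$ for $t\geq1$.
\end{proof}

\section{The Fuglede-Putnam theorem modulo a bimodule}

In a factor of type II we need a version of Step 1 above which fits into a corner of finite trace. We use the standard fact that a finite type I algebra with separable predual and a faithful normal trace of total mass at most $\tau(p)$ embeds, preserving the trace, into the corner $p\M p$ of such a factor. The embedding need not be unital.

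\begin{lem}\label{corner}
Let $\M$ be a factor of type {\rm II}, and let $p$ be a projection with $\tau(p)=48\theta<\infty$. Let $s\geq0$ be a decreasing integrable function vanishing on $[\theta,\infty)$. There are $a,c\in S(p\M p,\tau)$, with $a$ normal, such that
$$\mu([a,c])\leq s\quad\text{and}\quad\mu(t,[a^*,c])\geq\frac1{24}(Cs)(t),\quad0<t\leq\theta.$$
\end{lem}

\begin{proof}
Assume that $s\neq0$. Put $N(u)=\lfloor3s(u)/(Cs)(\theta)\rfloor$, so that $\int_0^\theta N(u)\,du\leq3\theta$. For $N\geq1$, let $Y_N=\{u:N(u)=N\}$, and let $(a_N,c_N)$ be the matrices from Lemma \ref{blockB}, of size $d_N\leq16N$. The algebra $\bigoplus_NL_\infty(Y_N)\otimes M_{d_N}$ has total trace at most $48\theta$, so we may work in it. Set
$$a=\bigoplus_N\one\otimes a_N,\qquad c=\bigoplus_Ns|_{Y_N}\otimes c_N.$$
Then $\mu([a,c])\leq s$.

Let $t\leq\theta$ and $\lambda=\frac13(Cs)(t)$. Since $(Cs)(t)\geq(Cs)(\theta)$, every integer $n\geq1$ with $n\lambda<s(u)$ satisfies $n\leq N(u)$. By Lemma \ref{blockB} and \eqref{count}, the projection $e_{(\lambda/8,\infty)}(|[a^*,c]|)$ has trace at least $2t$. Hence $\mu(t,[a^*,c])\geq\lambda/8$.
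\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
We normalize $\tau$ to be the standard trace in type I, and so that $\tau(\one)=48$ in type II$_1$. The implication (b)$\Rightarrow$(a) is obvious.

(a)$\Rightarrow$(c1). Let $s\in\mu(\J)$ be bounded. Since $S_1(\lambda s)\leq\lambda S_1s$ for $\lambda\geq1$, we may assume that $s\leq1$. Put $s_1=1$ and $s_k=s(k-1)$ for $k\geq2$. The corresponding step function lies between $s$ and $\chi_{(0,1)}+\sigma_2s$, so it belongs to $\mu(\J)$.

Embed $B(\ell_2)$ into $\M$, preserving the trace, and take $a,c$ from Theorem \ref{sharp}. Then $[a,c]\in\J$, and hence $[a^*,c]\in\J$. Since $S_1s\leq2$, we obtain
$$S_1s\leq2\chi_{(0,1)}+\kappa^{-1}\mu([a^*,c])\in\mu(\J).$$

(a)$\Rightarrow$(c2). Let $s\in\mu(\J)$ vanish on $[1,\infty)$, and suppose first that $s$ is integrable. Lemma \ref{corner} with $\theta=1$ and condition (a) give $\chi_{(0,1)}Cs\in\mu(\J)$. Next, apply Lemma \ref{sum} with $L_m=\max\{-m,0\}$. The algebra $\mathcal N$ has total trace $\sum_{m<0}2^m=1$, so it embeds into $\M$ and $c$ is $\tau$-measurable. We obtain $[a,c]\in\J$ and
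$$\int_t^1s(u)\frac{du}u\leq3s(t)+3\mu(t,[a^*,c]),\quad0<t<1.$$
By (a), it follows that $\chi_{(0,1)}S_\infty s\in\mu(\J)$.

Suppose now that $s$ is not integrable. Let $g\geq0$ be any finite decreasing function vanishing on $[1,\infty)$. Choose disjoint compact intervals $I_j\subset(0,2^{-j})$, $j\geq1$, with
$$\int_{I_j}s\geq24\,g(2^{-j-1}).$$
Apply Lemma \ref{corner} to the decreasing rearrangement of $s\chi_{I_j}$, with $\theta=2^{-j}$, in pairwise orthogonal corners of total trace $48$. The direct sum of the resulting pairs is a $\tau$-measurable pair $(a,c)$ with
$$\mu([a,c])\leq s,\qquad\mu(2^{-j},[a^*,c])\geq g(2^{-j-1}),\quad j\geq1.$$
Thus $g\leq\mu([a^*,c])$ on $(0,\frac12)$, and so $g\leq\sigma_2\mu([a^*,c])$ everywhere. By (a), $g\in\mu(\J)$. As $\mu(\J)$ is closed under dilations, $\J$ contains every operator whose support has finite trace.

(c)$\Rightarrow$(b). Let $f$ be $1$-Lipschitz, let $x=ac-cb\in\J$ and let $y=f(a)c-cf(b)$.

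{\bf Case 1:} $\M$ is infinite and $a,b,c$ are bounded. By Theorem \ref{main}, $\mu(y)$ is dominated by a multiple of $S_1\mu(x)$. So $y\in\J$ by (c1).

{\bf Case 2:} $\M$ is of type II and the support of $c$ has finite trace. Then $\mu(x)$ and $\mu(y)$ vanish on some interval $[t_0,\infty)$. Under the first alternative of (c2) there is nothing to prove. Under the second, put $s(t)=\mu(t_0t,x)$. Theorem \ref{main} gives
$$\mu(t_0t,y)\leq K\chi_{(0,1)}(t)(S_\infty s)(t),$$
and so $y\in\J$.

These two cases cover types I$_\infty$ and II$_1$.

{\bf Case 3:} $\M$ is of type II$_\infty$. Let $p=e_{[0,n]}(|a|)$, $q=e_{[0,n]}(|b|)$ and $e=e_{[0,n]}(|c|)$, with $n$ so large that their complements have finite trace. Put $c'=pceq$ and $c''=c-c'$. Then $c'$ is bounded and the support of $c''$ has finite trace. Accordingly, write $x=x'+x''$ and $y=y'+y''$, where
$$x'=(ap)c'-c'(bq),\qquad y'=f(ap)c'-c'f(bq).$$
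The operator $x'$ is bounded, and $\mu(t_0,x'')=0$ for some $t_0$. By \eqref{mu},
$$\mu(x')\leq\|x'\|\chi_{(0,2t_0)}+\sigma_2\mu(x).$$
Hence $x'\in\J$, and so $x''\in\J$. Case 1 gives $y'\in\J$, and Case 2 gives $y''\in\J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ideals}]
Let $s=s_k$ on $[k-1,k)$. The $n$-th entry in the statement is comparable with $(S_1s)(n)$, with absolute constants. Since $S_1s$ is bounded and decreasing, and $S_1$ commutes with dilations, the condition is equivalent to (c1).
\end{proof}

\begin{rem}
We close with three examples which lie outside the Banach setting.

(i) For $\alpha>0$, let $\J_\alpha$ consist of all $x\in B(\ell_2)$ with $s_n(x)=O((\log n)^{-\beta})$ for every $\beta<\alpha$. If $s(t)=(\log(e+t))^{-\beta}$, then $Cs=O(s)$, and the second term of $S_1s$ is at most $s(1+\log(1/s))$. Hence $\J_\alpha$ is a Fuglede ideal. It is not invariant under the Calder\'on operator, which for $\alpha\leq1$ is even infinite on some elements of $\mu(\J_\alpha)$. So the truncation is essential.

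(ii) For large $t$, the operator $S_1$ turns $\chi_{(0,1)}$ into $t^{-1}$, and $t^{-1}\log^kt$ into a function of order $t^{-1}\log^{k+1}t$. Hence $B(\ell_2)$ has a least non-zero Fuglede ideal. It consists of all $x$ with $s_n(x)=O(n^{-1}\log^kn)$ for some $k$.

(iii) Let $\M$ be a II$_1$ factor with separable predual and $\tau(\one)=1$. Let $s$ vanish on $[1,\infty)$. By Fubini's theorem, $\int_0^1(S_\infty s)(t)\log^k(e/t)\,dt$ is comparable with $\int_0^1s(t)\log^{k+1}(e/t)\,dt$. Hence there is a greatest Fuglede bimodule other than $LS(\M)$, namely $\bigcap_kL\log^kL(\M)$.
\end{rem}

\end{document}
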